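\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\de}{\delta}
\newcommand{\lgd}{\lvert\log\delta\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\sgn}{sgn}

\title{Convergence rates for front tracking approximations of conservation laws
with arbitrarily many flux discontinuities}
\author{Claude}
\date{Autonomous unpublished manuscript}

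\begin{document}
\maketitle

\begin{abstract}
We study front tracking, with discretization parameter $\de$, for a scalar conservation law whose flux is piecewise constant in space. For one flux discontinuity Ghoshal and Towers proved an $L^1$ error bound $O(\de^{1/2})$, assuming that the number of fronts stays finite. We prove bounds of nearly first order whose constants depend neither on the number of discontinuities nor on their spacing. The error is $O(\de\lgd^2)$ for nonconvex fluxes with nondegenerate critical points, and $O(\de\lgd)$ for uniformly convex or concave fluxes. The second bound is optimal, so first order convergence does not hold uniformly in the number of discontinuities, even for the standard traffic model with constant initial data. For arbitrary $C^2$ fluxes with $m\ge1$ discontinuities the error is $O(\de\sqrt{m\lgd})$. We also prove that the algorithm always has finitely many fronts and interactions in finite time.
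\end{abstract}

\section{Introduction}\label{sec:intro}

We are concerned with the accuracy of front tracking for the Cauchy problem
\begin{equation}
\text{Problem $P$:}\quad
\begin{cases}
u_t+\mF(x,u)_x=0, & x\in\R,\ t>0,\\
\mF(x,u)=f_i(u), & \xi_i<x<\xi_{i+1},\quad i=0,\dots,m,\\
u(x,0)=u_0(x).
\end{cases}
\end{equation}
The points $\xi_1<\dots<\xi_m$ are the interfaces, and $\xi_0=-\infty$, $\xi_{m+1}=\infty$. Front tracking \cite{Daf,HR} solves exactly the problem
\begin{equation}
\text{Problem $P^\de$:}\quad u^\de_t+\mF^\de(x,u^\de)_x=0,\qquad u^\de(x,0)=u_0^\de(x),
\end{equation}
in which $\mF^\de$ is piecewise linear in $u$ and $u_0^\de$ is a step function.

For $m=1$, Ghoshal and Towers \cite{GT} proved that the $L^1$ error is $O(\de^{1/2})$. Our main result (Theorem~\ref{thm:main}) gives first order up to logarithms, uniformly over all fluxes with a given total variation in $x$. The error is $O(\de\lgd^2)$ if the critical points of the $f_i$ are nondegenerate, and $O(\de\lgd)$ if the $f_i$ are uniformly convex or uniformly concave. The latter rate cannot be improved (Theorem~\ref{thm:lower}). Without nondegeneracy there is no uniform rate, and we obtain $O(\de\sqrt{m\lgd})$; this covers every problem treated in \cite{GT}. The finiteness of the number of fronts, which is a hypothesis in \cite{GT}, is proved in Theorem~\ref{thm:finite}.

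We normalize the interval of states to $[0,1]$ and write $\TV(\mF)=\sum_i\norm{f_i-f_{i-1}}_{C^1}$.

\begin{assumption}
The following conditions involve a constant $M\ge1$.
\begin{itemize}
\item[\rm(A1)] $f_i(0)$ and $f_i(1)$ do not depend on $i$.
\item[\rm(A2)] $\norm{f_i}_{C^2([0,1])}\le M$ for all $i$, and $\TV(\mF)\le M$.
\item[\rm(A3)] $0\le u_0\le1$ and $\TV(u_0)\le M$.
\item[\rm(A4)] $|f_i'|+|f_i''|\ge1/M$ on $[0,1]$ for all $i$.
\end{itemize}
\end{assumption}

Nothing is assumed about flux crossings. Throughout, $0<\de\le1/2$, and $C,c$ are positive constants that depend only on $M$. For $A\subset\R$ we put $A^r=A+[-r,r]$.

\medskip\noindent{\bf Vanishing viscosity solutions.}
The Godunov flux $\bar f(u_l,u_r)$ equals $\min_{[u_l,u_r]}f$ if $u_l\le u_r$, and $\max_{[u_r,u_l]}f$ otherwise. We use the same solution concept as \cite{GT}, with Diehl's $\Gamma$ condition \cite{AKR,Diehl} written in terms of Godunov fluxes.

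\begin{definition}
A function $u\in C([0,\infty);L^1_{\rm loc}(\R))$ with values in $[0,1]$ is a \emph{vanishing viscosity solution} if it is a Kru\v zkov entropy solution between the interfaces and, for a.e.\ $t$, its traces $u_\pm$ at each $\xi_i$ satisfy
\begin{equation}\label{gamma}
g(u_-)=\bar g(u_-,p)=\bar f(p,u_+)=f(u_+)\quad\text{for some $p$ between $u_-$ and $u_+$},
\end{equation}
where $g=f_{i-1}$ and $f=f_i$.
\end{definition}

If a flux is constant on an interval, a trace is determined only up to that interval \cite[Section 2]{AKR}. This does not affect the equalities in \eqref{gamma}.

\medskip\noindent{\bf The front tracking algorithm.}
Choose finitely many breakpoints in $[0,1]$, including $0$ and $1$, with gaps at most $\de$. Let $f_i^\de$ be the piecewise linear interpolant of $f_i$, so that $\norm{f_i^\de-f_i}_\infty\le M\de^2$. Let $u_0^\de$ be any step function with values in $[0,1]$. The algorithm solves a Riemann problem at each initial jump and each interface. It does so again at each \emph{interaction}, that is, whenever fronts meet one another or an interface.

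At an interface with data $(u_l,u_r)$, condition (A1) provides a state $p$ with $\bar g(u_l,p)=\bar f(p,u_r)$. The Riemann solution consists of the waves of negative speed of the classical problem $(u_l,p)$ for $g$ and the waves of positive speed of the problem $(p,u_r)$ for $f$.

\begin{example}\label{ex:traffic}
For the traffic flux $\mF(x,u)=k(x)u(1-u)$, with $k$ a positive step function, we obtain the rate $\de\lgd$. The coefficient enters the constant only through $\min k$, $\max k$ and $\TV(k)$. The lower bound in Theorem~\ref{thm:lower} is proved for this equation.
\end{example}

First order convergence is due to Lucier \cite{Luc} when there is no interface, and to Ruf \cite{Ruf} for strictly monotone fluxes with finitely many interfaces. Rates of one half for finite volume schemes appear in \cite{BR} for monotone fluxes and in \cite{GTV} for fluxes of Panov type. Finiteness of the number of fronts is known for several special classes; see for instance \cite{BJ,GNPT,KR}. For nonmonotone fluxes the main obstacle is that $\TV(u)$ can blow up \cite{ADGG}.

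From \cite{GT} we take the idea of comparing primitives in $L^\infty$ and returning to $L^1$ by an integration by parts. Primitives were also compared in \cite{BGS}, to prove uniqueness. This idea alone gives constants that grow with $m$. To remove that dependence we deform the exact Lagrangian into the approximate one, starting with the largest speeds, and follow an ordered family of minimizing paths. A dyadic subdivision of time then reduces nonconvex fluxes to convex ones.

Section~\ref{sec:basic} contains the basic estimates, Section~\ref{sec:convex} treats convex fluxes, and Section~\ref{sec:main} states and proves the main theorem. Lower bounds are given in Section~\ref{sec:lower}. Section~\ref{sec:finite} shows that the algorithm terminates.

\section{Estimates derived from a Godunov algorithm}\label{sec:basic}

Let $S_t$ and $S_t^\de$ be the solution operators for $\mF$ and $\mF^\de$. A \emph{primitive} of a solution $u$ is a Lipschitz function $\hat u$ with $\hat u_x=u$ and $\hat u_t=-\mF(x,u)$. Solutions with the same initial data are given primitives with the same initial data. The first lemma collects essentially known facts. It applies to both $\mF$ and $\mF^\de$.

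\begin{lemma}\label{lem:basic}
Consider $M$-Lipschitz fluxes satisfying {\rm(A1)} and $\sum_i\norm{f_i-f_{i-1}}_\infty\le M$. Every measurable $\varphi:\R\to[0,1]$ generates a unique vanishing viscosity solution $u(t)=S_t\varphi$, with the following properties.
\begin{itemize}
\item[\rm(a)] For every interval $I$, $\norm{(S_t\varphi-S_t\tilde\varphi)_+}_{L^1(I)}\le\norm{(\varphi-\tilde\varphi)_+}_{L^1(I^{Mt})}$. On $I$, $S_t\varphi$ depends only on the data and the flux in $I^{Mt}$.
\item[\rm(b)] If $\hat u_1,\hat u_2$ are primitives of solutions with two such fluxes $\mF_1,\mF_2$, then
\[
\sup_x(\hat u_1-\hat u_2)(x,t)\le\sup_x(\hat u_1-\hat u_2)(x,0)+t\norm{\mF_1-\mF_2}_\infty .
\]
\item[\rm(c)] Put $B=1+\TV(\varphi)$ and $q_\alpha=\sgn(u-\alpha)(\mF(x,u)-\mF(x,\alpha))$ for $\alpha\in[0,1]$. Then
\[
\norm{u(t)-u(s)}_{L^1}\le CB|t-s|,\qquad \TV\bigl(\mF(\cdot,u(t))\bigr)+\TV\bigl(q_\alpha(\cdot,t)\bigr)\le CB .
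\]
\end{itemize}
\end{lemma}

\begin{proof}
For one interface, existence, uniqueness and (a) are proved in \cite[Sections 3, 5, 6]{AKR}. It is also shown there that the solution is the limit of the Godunov scheme that uses the flux of the exact Riemann solution at the interface. Finite speed of propagation and iteration in time extend these facts, and the local arguments below, to several interfaces.

Since $\bar g(u_l,\cdot)$ is nonincreasing and $\bar f(\cdot,u_r)$ is nondecreasing, the interface flux is
\begin{equation}\label{Phi}
\Phi(u_l,u_r)=\min_p\max\{\bar g(u_l,p),\bar f(p,u_r)\}.
\end{equation}
This is a monotone $M$-Lipschitz numerical flux, equal to $\bar f$ when $f=g$. It changes by at most $\epsilon$ when $f$ and $g$ change by at most $\epsilon$. Under the CFL condition the discrete primitives therefore obey an order preserving scheme that commutes with constants, and a change of flux costs at most $\Delta t\norm{\mF_1-\mF_2}_\infty$ per step. This proves (b), as in \cite[Lemma 3.1]{GT}.

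By the same properties of $\Phi$, the first step of the scheme changes the data by at most $CB\Delta t$ in $L^1$. Contractivity gives the first bound in (c), and the equation then bounds $\TV(\mF(\cdot,u))$.

Between interfaces, $\partial_xq_\alpha\le-\partial_t|u-\alpha|$. At an interface the jump of $q_\alpha$ is at most $|f(\alpha)-g(\alpha)|$. This is clear unless $\alpha$ lies between the traces. If $u_-\le\alpha\le u_+$, the jump is $2f(u_+)-f(\alpha)-g(\alpha)$, and $f(u_+)\le\max\{f(\alpha),g(\alpha)\}$ by \eqref{gamma}. The opposite order is symmetric. So the positive part of $\partial_xq_\alpha$ has mass at most $CB$ per unit time. Since $|q_\alpha|\le M$, the last bound follows for a.e.\ $t$, and by continuity for all $t$.
\end{proof}

\begin{lemma}\label{lem:general}
Assume {\rm(A1)} and {\rm(A2)}. If the bounded interval $I$ contains $n$ interfaces and $B=1+\TV(\varphi)$, then
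\[
\norm{S_t\varphi-S_t^\de\varphi}_{L^1(I)}\le C(|I|+t)\,\de\sqrt{(n+1)B\lgd}.
\]
\end{lemma}

\begin{proof}
For $x\in I$ let $d(x)$ be the distance to the nearest interface or endpoint of $I$, and let $d=0$ outside $I$. Let $u$ be either solution. Test Kru\v zkov's inequality for the pair $u(x+\eta,t)$, $u(x,t)$ with $(d-\eta)_+$, divide by $\eta$, and let $\eta\to0$. By Lemma~\ref{lem:basic}(c),
\[
\int_Id\,|u_x(t)|\le|I|\TV(\varphi)+CBt .
\]
Let $\sigma$ be the difference of the two solutions at time $t$, and $\hat\sigma$ the difference of their primitives. Then $|\hat\sigma|\le Mt\de^2$ by Lemma~\ref{lem:basic}(b), so
\[
\int_Id\,\sigma^2\,dx=-\int_I\hat\sigma\,(d\sigma)_x\le CB\de^2(|I|+t)^2 .
\]
Take $\eta=\de|I|/(n+1)$. The set $\{x\in I:d\le\eta\}$ has measure at most $2\de|I|$. Concavity of the logarithm gives $\int_{d>\eta}dx/d\le2(n+1)\log(1+1/\de)$. The Cauchy--Schwarz inequality on $\{d>\eta\}$ completes the proof.
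\end{proof}

Conditions (A2) and (A4) imply that on every interval of length at most $1/(4M^2)$,
\begin{equation}\label{dich}
\text{either $|f_i'|\ge1/(4M)$ throughout, or $|f_i''|\ge1/(2M)$ throughout.}
\end{equation}

\begin{lemma}\label{lem:osc}
Assume {\rm(A1)}, {\rm(A2)} and {\rm(A4)}. There is $C_0=C_0(M)$ with the following property. Let $C_0\de\le\rho\le1$, let $B=1+\TV(\varphi)$, and let $u$ be $S_t\varphi$ or $S_t^\de\varphi$. Then at most $CB\rho^{-3}$ points cut $\R$ into open intervals on each of which $u$ has essential oscillation at most $\rho$ and $\mF$ has total variation at most $\rho^3$.
\end{lemma}

\begin{proof}
Let $\mu$ be the sum of $\int_0^1|\partial_xq_\alpha|\,d\alpha$ and the point masses $\norm{f_i-f_{i-1}}_{C^1}$ at $\xi_i$. Its mass is at most $CB$. Suppose first that $u=S_t\varphi$. Let $x,y$ be Lebesgue points of $u$, not interfaces, with $u(y)-u(x)>\rho$. For $u(x)<\alpha<u(y)$,
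\[
q_\alpha(y)-q_\alpha(x)=\lambda-\mF(x,\alpha)-\mF(y,\alpha),
\]
where $\lambda$ does not depend on $\alpha$. The interval between $x$ and $y$ therefore has $\mu$-measure at least
\[
\int_{u(x)}^{u(x)+\rho}|\lambda-2\mF(x,\alpha)|\,d\alpha\ge2c\rho^3,
\]
by \eqref{dich}. For $S_t^\de\varphi$ the lower bound becomes $2c\rho^3-2M\de^2\rho$, which is at least $c\rho^3$ if $C_0$ is large. It remains to cut $\R$ into open intervals of $\mu$-measure less than $\min\{c,1\}\rho^3$.
\end{proof}

Apply the lemma with $\rho=C_0\de$ to two such solutions $u_1,u_2$, which may have different fluxes. For each bounded interval $I$ we obtain points $x_0<\dots<x_N$ in $\bar I$ such that
\begin{equation}\label{sample}
\norm{u_1(t)-u_2(t)}_{L^1(I)}\le C\de|I|+\sum_{j=1}^N|\Delta_j(\hat u_1-\hat u_2)|,\qquad N\le CB\de^{-3}.
\end{equation}
Here and below $\Delta_j\phi=\phi(x_j,t)-\phi(x_{j-1},t)$. If $C_0\de>1$, then \eqref{sample} is trivial.

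\section{The case where the fluxes are convex}\label{sec:convex}

In this section the fluxes are functions $H_i\in C^{1,1}(\R)$ such that, for some $K\ge1$,
\begin{equation}\label{convex}
K^{-1}\le H_i''\le K,\qquad |H_i(0)|+|H_i'(0)|\le K,\qquad \sum_i\epsilon_i\le K,
\end{equation}
where $\epsilon_i=\norm{H_i'-H_{i-1}'}_\infty$. Constants now depend only on $K$. The breakpoints are extended to $\R$ with gaps at most $\de$, and $H_i^\de$ is the interpolant. We consider vanishing viscosity solutions $u$, $u^\de$ for $H_i$, $H_i^\de$ that have the same initial data and take values in $[0,1]$.

Put $H^-(p)=\min_{r\le p}H(r)$ and $H^+(p)=\min_{r\ge p}H(r)$. Then $\bar H(u_l,u_r)=\max\{H^+(u_l),H^-(u_r)\}$, so \eqref{Phi} becomes
\begin{equation}\label{limiter}
\Phi(u_l,u_r)=\max\{H_{i-1}^+(u_l),H_i^-(u_r),A_i\},\qquad A_i=\min_p\max\{H_{i-1}^-(p),H_i^+(p)\}.
\end{equation}
On $(\xi_i,\xi_{i+1})$ define $L(x,v)=\max_p(pv-H_i(p))$ and $V(x)=-L(x,0)=\min H_i$. At the interfaces set $V(\xi_i)=-L(\xi_i,0)=A_i$. The function $V$ is upper semicontinuous. The interpolants define $L^\de$ and $V^\de$ in the same way. By a \emph{path} we mean a continuous function $\gamma:[0,t]\to\R$ with finitely many affine pieces.

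The next formula is known \cite{AG,CFGM,IM}. We recall a proof that covers piecewise linear fluxes.

\begin{lemma}\label{lem:rep}
We have
\begin{equation}\label{value}
\hat u(x,t)=\inf_{\gamma(t)=x}\Bigl\{\hat u(\gamma(0),0)+\int_0^tL(\gamma,\dot\gamma)\,ds\Bigr\},
\end{equation}
and the same formula holds for $\hat u^\de$ with $L^\de$.
\end{lemma}

\begin{proof}
The inequality $\le$ follows from convexity between the interfaces and from $\hat u_t(\xi_i,t)=-\Phi(u_-,u_+)\le-A_i$.

For the converse, finite speed of propagation and iteration in time allow us to consider a single interface $\xi_i$. On either side $\hat u$ is given by the Hopf--Lax formula with its own initial and boundary values. Call a time $s$ direct if $s=0$, or if $\hat u(\xi_i,s)$ is attained by a single segment from the initial line. The direct times form a closed set. If $s$ is not direct, the optimal segments for points near $(\xi_i,s)$ issue from the interface. Hence $H_{i-1}^+(u)=\min H_{i-1}$ on the left and $H_i^-(u)=\min H_i$ on the right, and \eqref{limiter} gives $\hat u_t(\xi_i,\cdot)=-A_i$ near $s$. So $\hat u(\xi_i,s)$ is attained by arriving at the last direct time and then resting.
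\end{proof}

Call a Lagrangian $\mL$ \emph{admissible} if it is independent of $x$ between the interfaces, convex in $v$, strictly convex near $v=0$, satisfies $|\mL-L|\le C(1+|v|)$, and has an upper semicontinuous potential $\mV=-\mL(\cdot,0)$. Its kinetic energy $w=v\mL_v-\mL+\mL(\cdot,0)$ is nondecreasing in $|v|$ for either sign of $v$.

\begin{lemma}\label{lem:paths}
For admissible $\mL$, the infimum in \eqref{value} is attained, and there is $\Lambda=\Lambda(K)\ge1$ such that the following hold.
\begin{itemize}
\item[\rm(a)] A minimizer changes direction at most once, and rests when it does so.
\item[\rm(b)] A minimizer has an energy $E\in\R$ such that $E\ge\mV$ on its range and $E=\mV$ where it rests. Where it moves with velocity $v$, the number $E-\mV$ lies between the one-sided limits of $w$ at $v$. Moreover $|\dot\gamma|\le\Lambda$.
\item[\rm(c)] Minimizers ending at $x_0<\dots<x_N$ can be chosen so that $\gamma_0\le\dots\le\gamma_N$.
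\end{itemize}
\end{lemma}

\begin{proof}
Choose $\theta(x)\in\partial_v\mL(x,0)$, constant between interfaces. Then $\mL\ge-\mV+\theta v$, strictly if $v\ne0$, and $\theta(\gamma)\dot\gamma$ has integral zero over a closed loop. Let $z^*$ maximize $\mV$ on the range of a path, and mark one visit to $z^*$. If a nonconstant loop does not contain this visit in its interior, the action decreases strictly when we delete the loop and spend the saved time at $z^*$. With Jensen's inequality, this reduces the minimization to paths with a bounded number of pieces. A minimizer then exists by coercivity and lower semicontinuity.

Two changes of direction would produce two disjoint loops, one of which could be deleted. A change of direction without a rest produces a small loop on which $\mV$ is a.e.\ constant, and resting at the base of that loop is strictly cheaper. This proves (a).

The number $E$ is the Lagrange multiplier for the convex problem of distributing the time $t$ among the pieces of $\gamma$ and an additional rest at $z^*$. Comparison with the constant path gives $\int_0^t\dot\gamma^2\,ds\le Ct$. Some piece therefore has speed at most $C$. Hence $E\le C$, which bounds all speeds.

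For (c), replacing two paths by their pointwise minimum and maximum preserves the sum of the two costs.
\end{proof}

The next lemma is the source of the uniformity in $m$.

\begin{lemma}\label{lem:gate}
Let $a>0$ and let $\mL$ be admissible, with $\mL=L$ for $|v|\le a$. Let $\psi(x,v)$ be independent of $x$ between the interfaces, Lipschitz in $v$, and zero for $|v|\le a$. Suppose that
\begin{equation}\label{psi}
|\psi_v|\le\min\{a v^{-2},\,Ca^{-2}|w_v|\}\quad\text{for a.e.\ }v.
\end{equation}
Let $\gamma_0\le\dots\le\gamma_N$ be minimizers ending in an interval $I$, and put $D_j=\int_0^t\psi(\gamma_j,\dot\gamma_j)|\dot\gamma_j|\,ds$. Then
\[
\sum_j|D_{j+1}-D_j|\le C(|I|+t).
\]
\end{lemma}

\begin{proof}
Writing $\psi$ as a difference, we may assume that it is nondecreasing in $|v|$. Then $0\le\psi\le1$. Suppose that $\gamma_j$ and $\gamma_{j+1}$ cross $x$ in the same direction, with speeds $v_j,v_{j+1}>0$, and let $\psi_j,\psi_{j+1}$ be the corresponding values of $\psi$. By Lemma~\ref{lem:paths}(b) and \eqref{psi}, $E_j\le E_{j+1}$ implies $\psi_j\le\psi_{j+1}$. If instead $E_j>E_{j+1}$, then $v_j\ge v_{j+1}$ and
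\begin{equation}\label{two}
\psi_j-\psi_{j+1}\le\min\Bigl\{a\Bigl(\frac1{v_{j+1}}-\frac1{v_j}\Bigr),\ \frac C{a^2}(E_j-E_{j+1})\Bigr\}.
\end{equation}
For a.e.\ $x$, the path $\gamma_j$ crosses $x$ to the right exactly when $\gamma_j(0)<x<\max\gamma_j$ or $\min\gamma_j<x<\gamma_j(t)$, and it does so at most once. Leftward crossings are similar. Consequently,
\begin{equation}\label{index}
\text{the $j$ for which $\gamma_j$ crosses $x$ in a given direction form at most two intervals.}
\end{equation}

\emph{Grouping the paths.} Put $z_1=\max\gamma_0$. The first group consists of the paths with $\min\gamma_j\le z_1$, and all of these visit $z_1$. Repeat the construction with the remaining paths to obtain $z_2,z_3,\dots$. The union $J_k$ of the ranges in group $k$ lies in $(z_{k-1},z_{k+1}]$, with missing endpoints taken infinite. So $\sum_k|J_k|\le2(|I|+2\Lambda t)$. Also $0\le D_j\le2|J_k|$ in group $k$. It therefore suffices to bound the variation of $D_j$ within one group by $C|J|$. We drop the index $k$.

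\emph{Comparing travel times.} Let $\tau_j$ be the time that $\gamma_j$ spends in $\{x\ge z\}$. This is nondecreasing in $j$. Suppose that $E_j>E_{j+1}$. We have $E_{j+1}\ge V$ on $[z,\max\gamma_{j+1}]$, so $\gamma_j$ neither rests nor turns in $\{x\ge z\}$. Its part there consists of an initial passage from $\gamma_j(0)$ to $z$ and a final passage from $z$ to $\gamma_j(t)$, either of which may be absent. The path $\gamma_{j+1}$ lies to the right of $\gamma_j$ and visits $z$, so it makes the same passages. Hence
\begin{equation}\label{gate}
\int_{\gamma_j\cap\{x\ge z\}}\Bigl(\frac1{v_{j+1}}-\frac1{v_j}\Bigr)|dx|\le\tau_{j+1}-\tau_j,
\end{equation}
and the integrand is nonnegative.

\emph{The case $|J|\ge at/8$.} Let $D_j^+$ be the contribution of $\{x>z\}$ to $D_j$. By \eqref{index}, the first bound in \eqref{two}, and \eqref{gate},
\[
\sum_j(D_j^+-D_{j+1}^+)_+\le4|J|+at\le12|J|.
\]
Since $0\le D_j^+\le2|J|$, its full variation is at most $C|J|$. Reflection gives the same bound for the contribution of $\{x<z\}$.

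\emph{The case $|J|<at/8$.} The indices with $\tau_j\ge t/2$ form a final segment of the group. Take one of them with $E_j>E_{j+1}$. The path $\gamma_j$ travels at most $2|J|$, so it spends time at least $t/4$ in $\{x\ge z\}$ at speeds below $a$. There $\mL=L$, and thus
\[
E_j-E_{j+1}\le Ka(v_j-v_{j+1})\le Ka^2\Bigl(\frac{v_j}{v_{j+1}}-1\Bigr).
\]
Since $|dx|=v_j\,ds$, inequality \eqref{gate} yields $E_j-E_{j+1}\le4Ka^2(\tau_{j+1}-\tau_j)/t$. The decreases of $E_j$ on this segment therefore sum to at most $4Ka^2$. By \eqref{index} and the second bound in \eqref{two}, the decreases of $D_j$ sum to at most $C|J|$. This again bounds the full variation. The other paths of the group spend time at least $t/2$ in $\{x\le z\}$ and are treated by reflection.
\end{proof}

\begin{lemma}\label{lem:W}
The pointwise total variation of $W=V^\de-V$, including its values at the interfaces, is at most $C\de$.
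\end{lemma}

\begin{proof}
Let $G=H_i-H_{i-1}$. The minimum of $H_{i-1}+sG$ over $\R$ and its minimum over the breakpoints are attained at points at most $\de$ apart. For a.e.\ $s\in[0,1]$, their derivatives in $s$ are the values of $G$ at these points. So the values of $W$ on the two sides of $\xi_i$ differ by at most $\de\epsilon_i$.

We claim that $W(\xi_i)$ is within $C\de\epsilon_i$ of these values. If $\epsilon_i\ge\de$, this follows from $0\le W\le K\de^2$. Suppose that $\epsilon_i<\de$. For either the exact or the interpolated fluxes, let $V_i$ be the minimum of the $i$th flux and $p_i$ a minimum point. Then $|p_i-p_{i-1}|\le K\epsilon_i+2\de$. Taking $p=p_{i-1}$ in \eqref{limiter} gives
\[
0\le A_i-\max\{V_{i-1},V_i\}\le\epsilon_i|p_i-p_{i-1}|\le C\de\epsilon_i
\]
in both cases. This proves the claim, and we sum over $i$.
\end{proof}

\begin{lemma}\label{lem:convex}
For any points $x_0<\dots<x_N$ in an interval $I$,
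\[
\sum_{j=1}^N|\Delta_j(\hat u-\hat u^\de)|\le C\de\,(|I|+t)\log(N+2).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a family of Lagrangians.} We describe the construction between two interfaces and for $v>0$. For $v<0$ it is the mirror image. Let $w$ and $w^\de$ be the kinetic energies of $L$ and $L^\de$, so that $v/K\le w'(v)\le Kv$. A maximizer of $pv-H_i(p)$ over the breakpoints is within $\de$ of the maximizer over $\R$. Thus $|L^\de_v-L_v|\le\de$, and consequently $|w^\de-w|\le2\de v$.

Let $\kappa=4K^2\de$ and $a\ge0$. Put $w_a^\pm=w$ for $v\le a$, and for $v>a$ put
\[
w_a^+(v)=w(v)+\kappa(v-a),\qquad
w_a^-(v)=w(v)-\int_a^v\min\Bigl\{\kappa,\,w'(r)-\frac{a^3}{2Kr^2}\Bigr\}\,dr .
\]
Then $w_a^-\le w\le w_a^+$, and for $v>a$,
\begin{equation}\label{barrier}
\partial_vw_a^\pm\ge\frac{a^3}{2Kv^2},\qquad |\partial_aw_a^\pm|\le4\kappa .
\end{equation}
To see the last bound, note that the second entry of the minimum is at least $r/(2K)$. It is therefore active only if $a\le r\le2K\kappa$, and it contributes at most $3a/(2K)\le3\kappa$.

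Let $w_a$ be the median of $w_a^-$, $w^\de$ and $w_a^+$. It is nondecreasing in $v$ and $4\kappa$-Lipschitz in $a$. We have $w_0=w^\de$. Indeed $w_0^+\ge w^\de$, while $w_0^-=0$ for $v\le4K\de$, and for larger $v$,
\[
w(v)-w_0^-(v)\ge\int_0^v\min\{4\de,r/K\}\,dr\ge2\de v .
\]
For $a>0$ define
\[
L_a(v)=L(v)+v\int_0^v\frac{w_a(r)-w(r)}{r^2}\,dr,
\]
and keep the values of $L$ at the interfaces. The kinetic energy of $L_a$ is $w_a$, so $L_a$ is convex. It equals $L$ for $|v|\le a$.

The function $R=(L^\de-L_a+W)/v$ satisfies $|R|\le\de$ on $(0,a]$, and $|R'|=|w^\de-w_a|/v^2\le4\kappa a/v^2$. So $|R|\le C\de$, and $R$ has a limit $b^+$ at infinity with $v|R-b^+|\le C\de a$. It follows that $|L_a-L|\le C\de|v|$, so that $L_a$ is admissible, and that
\begin{equation}\label{last}
L^\de-L_a=-W(x)+b^\pm(x)|v|+O(\de a)\quad\text{for }\pm v\ge0,\qquad |b^\pm|\le C\de .
\end{equation}

\emph{Step 2: from $L$ to $L_{a_0}$, where $a_0=1/(N+1)$.} Let $\hat u_a$ be the value function \eqref{value} of $L_a$. By the speed bound, $\hat u_\Lambda=\hat u$, and $\hat u_a$ is locally Lipschitz in $a>0$. By Fubini's theorem and dominated convergence, for a.e.\ $a$ we have
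\[
\partial_aL_a=\frac{4\kappa}a|v|\psi\quad\text{for all }v,\qquad
\psi(v)=\frac a{4\kappa}\int_0^v\frac{\partial_aw_a(r)}{r^2}\,dr\quad(v>0).
\]
Here $\psi=0$ for $|v|\le a$, and $|\psi_v|\le a/v^2$. The derivative $\partial_aw_a$ vanishes outside the sets $\{w_a=w_a^\pm\}$. Almost everywhere on these sets, $\partial_vw_a=\partial_vw_a^\pm$. So \eqref{barrier} gives \eqref{psi}.

Fix such an $a$ at which each $\hat u_a(x_j,t)$ is differentiable, and choose ordered minimizers $\gamma_j$. The cost of $\gamma_j$ for $L_{a'}$ is at least $\hat u_{a'}(x_j,t)$, with equality at $a'=a$. Hence $\partial_a\hat u_a(x_j,t)=(4\kappa/a)D_j$. Lemma~\ref{lem:gate} now gives
\[
\sum_j|\Delta_j(\hat u-\hat u_{a_0})|\le C\de(|I|+t)\int_{a_0}^\Lambda\frac{da}a .
\]

\emph{Step 3: from $L_{a_0}$ to $L^\de$.} The Lagrangians $(1-\lambda)L_{a_0}+\lambda L^\de$ are admissible for $0\le\lambda<1$. Their value functions are infima of affine functions of $\lambda$, hence concave and continuous on $[0,1]$. By \eqref{last}, for a.e.\ $\lambda$ the derivative at $(x_j,t)$ is
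\[
-\int_0^tW(\gamma_j)\,ds+\int_0^tb^\pm(\gamma_j)|\dot\gamma_j|\,ds+O(t\de a_0),
\]
with ordered minimizers $\gamma_j$. The variation in $j$ of the first term is at most $Ct\de$, by Lemma~\ref{lem:W}. That of the second is at most $C\de(|I|+t)$, by \eqref{index}. That of the third is at most $CNt\de a_0\le Ct\de$. Integration in $\lambda$ completes the proof.
\end{proof}

\begin{remark}\label{rem:extend}
Suppose that (A2) holds, and that $S_t\varphi$ and $S_t^\de\varphi$ stay in an interval $J$ whose endpoints are breakpoints and on which every $f_i''\ge1/(2M)$. Extend $f_i|_J$ to a $C^1$ function with second derivative $1$ outside $J$. Then \eqref{convex} holds with $K=K(M)$. The two functions remain solutions, since \eqref{gamma} involves only states between the traces. So \eqref{sample} and Lemma~\ref{lem:convex} give
\begin{equation}\label{cvxL1}
\norm{S_t\varphi-S_t^\de\varphi}_{L^1(I)}\le C\de(|I|+t)\log\frac{1+\TV(\varphi)}\de .
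\end{equation}
The substitution $u\mapsto1-u$ gives the same bound for concave fluxes.
\end{remark}

\section{Proof of the main theorem}\label{sec:main}

In the next three lemmas we assume (A1)--(A4) and write $u(t)=S_tu_0$. We fix a small $\rho=\rho(M)$, as required in the first proof, and suppose that $\de\le\min\{\rho/C_0,\rho^3/M\}$. Let $P(t)$ be the set of cut points given by Lemma~\ref{lem:osc} for $u(t)$ and this $\rho$. It has at most $C$ elements. The error made in one time step is
\[
e(t,h;A)=\norm{S_hu(t)-S_h^\de u(t)}_{L^1(A)} .
\]

\begin{lemma}\label{lem:good}
Let $I$ be an interval with $|I|\le h$ and $I^{Mh}\cap P(t)=\emptyset$. Then $e(t,h;I)\le Ch\de\lgd$. If in addition $I^{Mh}$ contains no interface, then $\TV(u(t+h);I)\le C$.
\end{lemma}

\begin{proof}
There is $u_*\in[0,1]$ with $|u(t)-u_*|\le\rho$ on $I^{Mh}$. Let $\varphi=u(t)$ on $I^{Mh}$ and $\varphi=u_*$ elsewhere. By Lemma~\ref{lem:basic}(a) we may use $\varphi$ as data and remove the interfaces outside $I^{Mh}$. Then $\TV(\mF)\le\rho^3$.

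Let $f$ be one of the remaining fluxes, and suppose that $u_*+2\rho\le1$. By \eqref{dich}, the interval $[u_*+\rho,u_*+2\rho]$ has a subinterval of length $\rho/4$ on which $|f'|\ge\rho/(8M)$. All $f_i$ and $f_i^\de$ are within $C\rho^3$ of $f$ in $W^{1,\infty}$. For small $\rho$ they are therefore strictly monotone in the same sense on this subinterval, and they take a common value there. The corresponding states form stationary vanishing viscosity solutions lying above $\varphi$. The same argument works from below. By comparison, both solutions stay in $[u_*-2\rho,u_*+2\rho]\cap[0,1]$.

Enlarge this interval to an interval $J$ that ends at the nearest breakpoints. If $\rho$ is small, (A4) leaves two cases.

In the first case, all $f_i'$ have one sign on $J$ and modulus at least $1/(8M)$. The bound on $\TV(\mF(\cdot,u(t)))$ in Lemma~\ref{lem:basic}(c) gives $\TV(\varphi)\le C$. A second application bounds the variations of $S_h\varphi$ and $S_h^\de\varphi$ by $C$. Their difference $\sigma$ satisfies
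\[
\int_I\sigma^2\,dx\le\norm{\hat\sigma}_\infty(\TV(\sigma)+2)\le Ch\de^2,
\]
so $e(t,h;I)\le Ch\de$.

In the second case, all $|f_i''|\ge1/(2M)$ on $J$. The signs agree because the $f_i'$ differ by at most $\rho^3$. By Lemma~\ref{lem:osc}, $\varphi$ is uniformly within $C_0\de$ of a step function with values in $[u_*-\rho,u_*+\rho]\cap[0,1]$ and with at most $C\de^{-3}$ jumps. Using this function as data changes the error by at most $Ch\de$, and \eqref{cvxL1} then gives the first assertion. The second follows from Ole\u\i nik's one-sided Lipschitz estimate.
\end{proof}

\begin{lemma}\label{lem:small}
Suppose that the interfaces are at least $h$ apart and that $t\ge h$. Then $e(t,h;I)\le Ch\de\lgd$ for every interval $I$ with $|I|\le h$.
\end{lemma}

\begin{proof}
Put $Z_{-1}=I^{Mh}$ and $n_0=\lceil\log_2(1/\de)\rceil$. For $0\le n\le n_0$ let $r_n=2^{-n}h$. Let $Z_n$ be the set of points of $Z_{-1}$ within distance $Mr_n$ of $P(t-r_n)$ or of an interface. It consists of at most $C$ intervals, of total length at most $Cr_n$.

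By Lemma~\ref{lem:good} with time step $r_n$, the set $Z_{n-1}\setminus Z_n$ is a union of at most $C$ intervals on each of which $u(t)$ has variation at most $C$. Let $\varphi=u(t)$ on $Z_{-1}\setminus Z_{n_0}$ and $\varphi=0$ elsewhere. Then
\[
\TV(\varphi)\le C\lgd,\qquad \norm{u(t)-\varphi}_{L^1(I^{Mh})}\le Ch\de .
\]
The assertion follows from Lemma~\ref{lem:basic}(a) and Lemma~\ref{lem:general}.
\end{proof}

We now show that the interfaces can be separated at a small cost.

\begin{lemma}\label{lem:sep}
There are data $\mF^*,u_0^*$ satisfying {\rm(A1)--(A4)}, with interfaces at least $\de^6$ apart, whose solution operators satisfy, for $t\le M$,
\[
\norm{S_tu_0-S_t^\de u_0}_{L^1(-M,M)}\le C\de+\norm{S_t^*u_0^*-S_t^{*\de}u_0^*}_{L^1(-2M,2M)} .
\]
\end{lemma}

\begin{proof}
Moving from left to right, keep the flux frozen until the accumulated variation exceeds $\de^4$, and then update it. The resulting flux $\mG$ satisfies the assumptions, has at most $M\de^{-4}$ interfaces, and obeys $\norm{\mG-\mF}_\infty\le\de^4$. The same bound holds for the interpolants. By \eqref{sample} and Lemma~\ref{lem:basic}(b), each of the two solutions changes by at most $C\de+C\de^{-3}\de^4$ in $L^1(-M,M)$.

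Next lengthen each bounded interval between interfaces of $\mG$ by $\de^6$. This defines an increasing piecewise affine map $X$ with $X(0)=0$, $X'\ge1$ and $\int(X'-1)\,dx\le M\de^2$. Set $\mF^*(X(x),\cdot)=\mG(x,\cdot)$ and $u_0^*\circ X=u_0$.

Let $u_1(x,t)$ be the solution for $\mG$, and let $u_2(x,s)=(S_s^*u_0^*)(X(x))$. Then $X'\partial_su_2+\partial_x\mG(x,u_2)=0$. Doubling the variables gives
\[
(\partial_t+X'\partial_s)|u_1-u_2|+\partial_x\bigl[\sgn(u_1-u_2)(\mG(x,u_1)-\mG(x,u_2))\bigr]\le0 .
\]
The interface terms have the right sign because the pairs satisfying \eqref{gamma} form an $L^1$-dissipative germ \cite[Section 5]{AKR}.

Test this inequality with $\chi(x,t)\omega(s-t)$, where $\chi$ is the usual cutoff for a trapezoid of dependence and $\omega$ is a mollifier supported in $(0,\de)$. As in Kuznetsov's argument \cite{Kuz}, the time shifts cost $C\de$, by Lemma~\ref{lem:basic}(c). The only other error is at most $M\norm{X'-1}_{L^1}\norm{\omega'}_{L^1}\le C\de$. Thus $\norm{u_1(t)-u_2(t)}_{L^1(-M,M)}\le C\de$. The same argument applies to the interpolated fluxes. Finally, $X'\ge1$ and $X$ maps $(-M,M)$ into $(-2M,2M)$.
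\end{proof}

\begin{theorem}[Main theorem]\label{thm:main}
Assume {\rm(A1)--(A3)}. Let $u$ be the vanishing viscosity solution of Problem $P$ and let $u^\de$ be its front tracking approximation. There is a constant $C$, depending only on $M$, such that for $0\le t\le M$,
\[
\norm{u(t)-u^\de(t)}_{L^1(-M,M)}\le\norm{u_0-u_0^\de}_{L^1(\R)}+C\,r(\de),
\]
where
\begin{itemize}
\item[\rm(i)] $r(\de)=\de\lgd^2$ if {\rm(A4)} holds;
\item[\rm(ii)] $r(\de)=\de\lgd$ if all $f_i''\ge1/M$, or all $f_i''\le-1/M$;
\item[\rm(iii)] $r(\de)=\de\sqrt{(m+1)\lgd}$ with no further hypothesis.
\end{itemize}
\end{theorem}

\begin{remark}
In the setting of \cite{GT} we have $m=1$ and $\norm{u_0-u_0^\de}_{L^1}=O(\de)$, and on a bounded time interval the error vanishes outside a bounded set. Part (iii) then replaces the rate $\de^{1/2}$ in $L^1(\R)$ by $\de\lgd^{1/2}$. The hypotheses made there on nonlinearity, flux crossings and the number of fronts are not needed.
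\end{remark}

\begin{proof}
By Theorem~\ref{thm:finite} below, the algorithm produces $u^\de(t)=S_t^\de u_0^\de$ for all $t$. By Lemma~\ref{lem:basic}(a) it suffices to estimate $S_Tu_0-S_T^\de u_0$ for $0<T\le M$. Part (iii) is Lemma~\ref{lem:general}, and part (ii) is \eqref{cvxL1} with $J=[0,1]$.

For (i) we may take $\de$ small. By Lemma~\ref{lem:sep} we may assume that the interfaces are at least $\de^6$ apart, provided that we work on $(-2M,2M)$. Put $e_*(t,h)=e(t,h;P(t)^{Mh})$. If $A$ is a union of at most $C$ intervals, Lemma~\ref{lem:good} gives
\begin{equation}\label{split}
e(t,h;A)\le e_*(t,h)+C(|A|+h)\de\lgd .
\end{equation}
Insert $S_h^\de u(t+h)$ between $S_{2h}u(t)$ and $S_{2h}^\de u(t)$, and use Lemma~\ref{lem:basic}(a) on each component of $A^{Mh}$. This yields
\[
e(t,2h;A)\le e(t+h,h;A)+e(t,h;A^{Mh}).
\]
Taking $A=P(t)^{2Mh}$ and applying \eqref{split} twice, we obtain
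\[
e_*(t,2h)\le e_*(t,h)+e_*(t+h,h)+Ch\de\lgd .
\]
Choose $n\le C\lgd$ with $h=2^{-n}T\le\de^6$, and iterate this inequality $n$ times. Each round of subdivision costs $CT\de\lgd$, so
\[
e_*(0,T)\le\sum_{j=0}^{2^n-1}e_*(jh,h)+C\de\lgd^2 .
\]
The term $j=0$ is at most $|P(0)^{Mh}|\le Ch$. Every other term is at most $Ch\de\lgd$, by Lemma~\ref{lem:small}. Thus $e_*(0,T)\le C\de\lgd^2$, and \eqref{split} with $A=(-2M,2M)$ completes the proof.
\end{proof}

\section{Lower bounds}\label{sec:lower}

The logarithm in Theorem~\ref{thm:main}(ii) is necessary. In the construction below a rarefaction wave passes through a row of thin obstacles. The obstacles retain the errors made at each speed, and these errors add up like a harmonic series.

\begin{theorem}\label{thm:lower}
Let $1/\de$ be a sufficiently large even integer, and take the breakpoints $0,\de,2\de,\dots,1$. There are a step function $k$, with $|k-1|\le1/2$ and $\TV(k)\le1$, and constant initial data $u_0=u_0^\de$, such that for $\mF(x,u)=k(x)u(1-u)$,
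\[
\norm{u(1)-u^\de(1)}_{L^1(0,1)}\ge\frac{\de\lgd}{200}.
\]
\end{theorem}

\begin{proof}
Write $k=1-4V$ and $p=1/2-u$. Then $p$ solves the conservation law with the convex flux $H(x,p)=(1-4V(x))p^2+V(x)$, and the breakpoints lie in $\de\mathbb Z$. Both $H$ and $H^\de$ have minimum $V$, attained at $p=0$. For both, $A_i$ is the larger of the two adjacent values of $V$.

Set
\[
n=\lfloor\de^{-1/10}\rfloor,\qquad \ell=\de/4,\qquad b=n^4\de,\qquad \nu_j=(j\de/2)^2,
\]
and take $p(x,0)=b$, with primitive $bx$. For each $z\in3\ell\mathbb Z\cap[0,1-3\ell]$ form a block as follows. Put $V=0$ on the \emph{plateau} $[z,z+\ell]$. For $1\le j\le n$, put $V=\nu_j$ on the \emph{obstacle} $[x_j,x_j+\ell n^{-4}]$, where $x_j=z+\ell+j\ell/(2n)$. On the rest of the line, the \emph{background}, put $V=-4b^2$. Then $k\to1$ uniformly as $\de\to0$, and $\TV(k)=O(nb^2/\ell)=O(n^9\de)\to0$.

Fix a block, translate so that $z=0$, and fix $j$. The following computation applies to both $H$ and $H^\de$. Let $\beta(x)\ge0$ solve $H(x,\beta)=\max\{\nu_j,V(x)\}$, and put $d(y,x)=|\int_y^x\beta|$. Then $\beta=(2+o(1))b$ in the background and $\beta=o(b)$ elsewhere. We claim that
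\begin{equation}\label{claim}
\hat p(x_j,1)=d(0,x_j)-\nu_j .
\end{equation}
Travel from $0$ to $x_j$ with velocity in $\partial_pH(x,\beta(x))$. This velocity is at least $\de/2$, so the trip takes time at most $3/4$. Resting at $x_j$ afterwards gives the inequality $\le$ in \eqref{claim}, by Lemma~\ref{lem:rep}.

For the converse put $G(y)=by+d(y,x_j)-d(0,x_j)$. For $y<x_j$, the slope of $G$ is $-(1+o(1))b$ in the background and $(1+o(1))b$ elsewhere. For $y>x_j$ it is positive. Hence $G\ge0$, and $G(y)\ge b\ell/2$ for $y\le-\ell$.

Consider a path from $y$ to $x_j$ on which $V$ has its maximum $E\ge\nu_j$ at the point $z^*$. Along the path, $L(x,v)\ge\beta(x)|v|-E$. Its cost therefore exceeds the right side of \eqref{claim} by at least $Y-(E-\nu_j)$, where
\[
Y=by+d(y,z^*)+d(z^*,x_j)-d(0,x_j)\ge G(y)\ge0 .
\]
This settles the case $E=\nu_j$. Otherwise $z^*$ lies on a higher obstacle. If $z^*>x_j$, then
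\[
Y\ge G(\min\{y,x_j\})+d(x_j,z^*)\ge b\ell/(2n).
\]
If $z^*<x_j$, then $z^*$ belongs to an earlier block, so $z^*\le-\ell$ and $Y\ge G(\min\{y,z^*\})\ge b\ell/2$. In both cases $Y\ge n^3\de^2/8\ge\nu_n\ge E-\nu_j$. This proves \eqref{claim}.

It follows that $(\hat p^\de-\hat p)(x_j,1)=\int_0^{x_j}(\beta^\de-\beta)\,dx$. On the plateau, $\beta=j\de/2$, and $\beta^\de-\beta$ equals $0$ for even $j$ and $-\de/(4j)$ for odd $j$. In the background the difference is $O(\de^2/b)=O(\de n^{-4})$. On the obstacles, whose total length is at most $\ell n^{-3}$, its modulus is at most $\de$. Therefore
\[
(\hat p^\de-\hat p)(x_j,1)=-\frac{\ell\de}{4j}\mathbf 1_{\{j\text{ odd}\}}+O(\ell\de n^{-3}).
\]
The $L^1$ error on the block is at least the variation of this sequence, which is $\ell\de(\frac14\log n-O(1))$. There are $(1+o(1))/(3\ell)$ blocks, so the total error is at least $(1+o(1))\de\lgd/120$.
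\end{proof}

\begin{example}
Without (A4) there is no rate that is uniform over the data satisfying (A1)--(A3). Let $g$ be smooth and concave, with $g(0)=g(1)=0$ and $g=1$ on $[1/4,3/4]$. Take $1/\de\in4\mathbb Z$, uniform breakpoints, $u_0=1/2$, and
\[
\mF(x,u)=k(x)\bigl(g(u)+\de^2\sin^2(\pi u/\de)\bigr).
\]
Here $k=1+\de^2/4$ on every second interval of length $\de^2$ in $(0,1)$, and $k=1$ elsewhere. Comparison with stationary solutions of flux $1+\de^2/2$ gives $|u-1/2|\le\de$. On the other hand $\mF^\de=kg^\de$. For this flux each interface carries the flux $1$ and emits one shock, of speed at most $\de^2$, toward the side where $k>1$. These shocks do not meet before $t=1/2$. Hence $\norm{u^\de(1/2)-1/2}_{L^1(0,1)}=\TV(k)/2=1/8$.
\end{example}

\begin{remark}
For the nonconvex class in Theorem~\ref{thm:main}(i), the worst-case error lies between $c\de\lgd$ and $C\de\lgd^2$ when $M$ is large. We have not determined whether the second logarithm is needed. We make no claim of optimality for part (iii).
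\end{remark}

\section{The number of fronts and interactions}\label{sec:finite}

Of the preceding results, this section uses only Lemma~\ref{lem:basic}.

\begin{theorem}\label{thm:finite}
Let $f_0,\dots,f_m$ be any continuous piecewise linear fluxes satisfying {\rm(A1)}, and let the initial data be a step function with values in $[0,1]$. On every bounded time interval, front tracking produces finitely many fronts and finitely many interactions.
\end{theorem}

\begin{proof}
\emph{Step 1: only finitely many states occur.} Take a common finite set of breakpoints that contains the initial states. Let $\mathcal E$ be the finite set of values that the fluxes take at the breakpoints and at the isolated zeros of the functions $f_i-f_{i-1}$. Let $\mathcal S_i$ consist of the breakpoints and the states $p$ with $f_i(p)\in\mathcal E$ and $f_i'(p)\ne0$. These sets are finite, and classical Riemann problems preserve them.

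Consider an interface with data $u_l\in\mathcal S_{i-1}$ and $u_r\in\mathcal S_i$. Suppose that the common value $\bar g(u_l,p)=\bar f(p,u_r)$ is not in $\mathcal E$. Then both extrema are attained only at $p$, and $p$ is not a breakpoint. So $g(p)=f(p)$ and $g'(p)<0<f'(p)$, which puts the value in $\mathcal E$ after all.

Apart from breakpoints and the data, the only state that can appear in the Riemann solution is $p$. If it appears on one side, it is the trace on that side and adjoins a moving front. Its flux is then in $\mathcal E$, and by the entropy condition that flux is not constant near $p$. So the sets $\mathcal S_i$ are preserved.

\emph{Step 2: blocks of fronts.} Each interaction creates finitely many fronts. The theorem can therefore fail only if the interaction times increase to some $t^*<\infty$. Suppose that they do.

The step function $E=\mF(x,u)$ jumps exactly at the moving fronts. Call such a front positive or negative according to the sign of $u_t=-E_x$ on it. A positive front is thus a downward jump moving right or an upward jump moving left.

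After an interaction, $E$ is monotone on each side of the interaction point. Its values lie between the smallest and largest incoming values. This follows from Lemma~\ref{lem:basic}(b), applied to the solution formed by the interacting fronts and to its time translates. So $\TV(E)$ does not increase. If it stays the same, there are two possibilities:
\begin{itemize}
\item all incoming and outgoing moving fronts have one sign;
\item the incoming and the outgoing moving fronts each form two runs of opposite signs, in the same order, and of the outgoing runs the first moves left and the second moves right.
\end{itemize}
The number $\TV(E)$ is a sum of terms from a finite set of positive numbers, so it can decrease only finitely often. From now on we consider times after its last decrease. The maximal runs of consecutive moving fronts of one sign, which we call \emph{blocks}, then persist and keep their order.

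\emph{Step 3: each interface $\xi$ has finitely many interactions.} Suppose not. Let $\Omega$ be the rightmost block that takes part in infinitely many interactions at $\xi$. By symmetry we may assume that it is positive. We consider times so close to $t^*$ that the blocks to its right no longer interact at $\xi$.

Let $\zeta(t)$ be the larger of $\xi$ and the position of the last front of the block preceding $\Omega$. If there is no such block, put $\zeta=\xi$. Let $M$ bound all wave speeds, and let $\Theta(t)$ be the sum of the upward jumps of $u$, moving or stationary, in the region
\[
\zeta(t)<x<\xi+2M(t^*-t).
\]
For $t$ near $t^*$ this region contains no interface.

We show that $\Theta$ is nonincreasing. No front enters through the right boundary, and interactions inside the region do not increase $\Theta$. A front emitted into the region from $\xi$ belongs to $\Omega$ and moves right, so it is a downward jump. It remains to consider an interaction at $x=\zeta>\xi$. If the last outgoing front of the preceding block moves right, Step 2 shows that it is the last front of the fan, so nothing enters the region. If it moves left, it is a downward jump because it is negative. The whole fan is then decreasing, and again no upward jump enters.

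A front of $\Omega$ that reaches $\xi$ from the right is an upward jump. By Step 1, each such arrival lowers $\Theta$ by at least a fixed positive amount. So there are finitely many of them. After the last one, no block to the left of $\Omega$ can interact at $\xi$. Otherwise all of $\Omega$ would lie to the right of $\xi$ just afterwards, and could never return.

Eventually, then, only positive fronts enter or leave $\xi$. Each interaction at $\xi$ strictly increases the sum $u_-+u_+$ of the traces. This contradicts Step 1.

\emph{Step 4: conclusion.} Near $t^*$ all interactions take place away from the interfaces, and the classical argument of Dafermos \cite{Daf,HR} applies. If the incoming states are not monotone, $\TV(u)$ drops by at least a fixed positive amount. If they are monotone, the fronts merge into one and $\TV(u)$ is unchanged. There are thus finitely many interactions of the first kind, and after the last of them finitely many of the second. This contradicts the definition of $t^*$.
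\end{proof}

\end{document}
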